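\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\underline{#1}}\ }

\begin{document}

\title{\Large\textbf{THE LONG RUN OF DATA-DRIVEN AUTOMATION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-run share of automated tasks in the model of Farboodi, Koh and Xia (2026), where $\sigma$ is the elasticity of substitution across tasks and $\eta$ is the elasticity of capital productivity to data. Without spillovers, the long-run share is one if $\sigma<1/\eta$ and zero if $\sigma>1/\eta$. At $\sigma=1/\eta$ it is set by an explicit cutoff and can be interior, contrary to the earlier claim of full automation. If $\sigma>2/\eta-1$, output can explode in finite time with capital and labor both fixed. With spillovers, automation below the threshold is complete on every network, and we obtain its exact speed and the limiting wage. At the threshold, an optimal stopping index determines its extent. Above the threshold, it is complete from every initial condition if and only if the network is connected. This last result assumes that the reciprocal of the out-degree has a finite moment of order $\max\{1,\sigma\eta-1\}$, and we show that no lower order suffices.
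\end{abstract}

\section{Introduction}

AI systems improve with data, and much of that data is left behind by ordinary work. Tasks that are produced in large quantities therefore become cheap to automate, and cheap tasks are produced in large quantities. How much of the economy does this loop eventually reach?

\citet{FKX}, henceforth FKX, build a task model around this question. Their answer turns on the elasticity of substitution across tasks, $\sigma$, and the elasticity of capital productivity to data, $\eta$. For an economy without spillovers, they state that automation becomes complete if $\sigma\le1/\eta$. They show that it stays partial if $\sigma>1/\eta$ and tasks satisfy a heterogeneity condition called $\sigma$-regularity. With spillovers, they prove that it becomes complete when the network is uniformly strongly connected. This leaves open how much is automated when automation is partial, what happens without $\sigma$-regularity, and which networks deliver full automation.

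We work in the same model and find the following.
\begin{enumerate}
\item \emph{Below the threshold:} If $\sigma<1/\eta$, automation becomes complete on every network, connected or not. The composition of data converges to a nonlinear eigenfunction, as FKX conjectured (Proposition~\ref{p:low}).
\item \emph{At the threshold:} If $\sigma=1/\eta$ and there are no spillovers, a task ends up automated when its productivity coefficient exceeds a fraction $(1-\eta)^\eta$ of the highest one, and ends up with labor when it falls short (Proposition~\ref{p:crit}). This corrects FKX's result at its endpoint. An index extends the rule to networks (Proposition~\ref{p:index}).
\item \emph{Above the threshold:} If $\sigma>1/\eta$ and there are no spillovers, the automated share tends to zero in the long run. There is no need for $\sigma$-regularity (Proposition~\ref{p:high}).
\item \emph{Singularity:} In that regime the equilibrium can end at a finite date with infinite output, without any capital accumulation. An integral test tells exactly when the horizon is finite (Proposition~\ref{p:sing}).
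\item \emph{Silos:} With spillovers and $\sigma>1/\eta$, automation settles on a set of tasks whose data helps no outside task. Connectedness is then necessary and sufficient for full automation from every initial stock of data (Proposition~\ref{p:silo}).
\item \emph{Weak sources:} The previous result uses a moment condition on out-degrees, which all symmetric networks satisfy. Its exponent is optimal. With any smaller exponent, full automation can fail even if every task learns directly from every other (Proposition~\ref{p:sharp}).
\end{enumerate}

One comparison lies behind these results. On a suitable clock, an automated task accumulates data at a speed proportional to its effective data raised to the power $\sigma\eta$. A task performed by labor accumulates data at a common speed set by factor prices. As long as labor keeps a nonvanishing share of tasks, its data grows only linearly in calendar time, while the leading tasks grow faster. When $\sigma\eta<1$, laggards catch up on their own. When $\sigma\eta=1$, they fall behind at a fixed exponential rate, and they stay automated if the gap is small enough. When $\sigma\eta>1$, a task stays automated only if it keeps pace with the leaders, which in general requires access to their data.

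\textbf{Connection to the literature.} The model is due to FKX, who build on the task framework of \citet{Zeira} and \citet{AR}. Their results are the strongest we know for it. \citet{Groh} and \citet{EH} study the spread of automation in different models, centered on pricing and on saving. That strong substitutability and increasing returns lead to lock-in is an old theme \citep{Arthur,Ace}. \citet{Donald} shows that spillovers can prevent lock-in, and \citet{BK} show that their structure decides whether all or only some technologies grow. The additional feature here is labor, which competes for every task and generates data of its own.

We also borrow mathematical ideas. The three regimes parallel those of nonlinear P\'olya urns \citep{GG,CJ}, and our clock is the deterministic form of the embedding used there \citep{Davis}. FKX use a similar time change in their Proposition A.1. Concentration on the best task resembles condensation in selection models \citep{DM}. The proofs use the metric of \citet{Thompson}, an index in the spirit of \citet{Gittins}, the weighted-mass argument of \citet{Kaplan}, and the rescaling of \citet{GK}. The idea of passing lower bounds along spillover paths comes from FKX's proof of their Proposition 5.

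\section{A Task Model with Data}\label{s:model}

We restate the economy of FKX. Tasks are indexed by $i\in X=[0,1]$, with Lebesgue measure $\mu$. Suprema and infima over tasks are essential. We write $\cP$ for the measurable functions on $X$ that are bounded above and away from zero. We put $\|x\|_m=(\int x^m)^{1/m}$, read as the geometric mean when $m=0$.

\paragraph{Production.} The final good is the numeraire and is produced competitively as $Y=\|y\|_{(\sigma-1)/\sigma}$, with $\sigma>0$. Capital $K$ and labor $L$ are fixed. Task $i$ is produced according to
\[
y_i=\psi^Ll_i+\psi_ik_i,\qquad \psi_i=f_i\,(\cA D)_i^{\eta},\qquad \eta\in(0,1).
\]

\paragraph{Data.} Data evolves as $D_{it}=D_{i0}+\int_0^ty_{it'}\,dt'$. In \emph{data autarky}, effective data is $\cA D=D$. With spillovers, it is $(\cA D)_i=\int W(i,j)D_j\,dj$ for a measurable \emph{graphon} $W:X^2\to[0,1]$, where $i$ is the beneficiary and $j$ the source. We write $W^{(k)}$ for the kernel of $\cA^k$.

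\begin{assumption}[Primitives]\label{a:prim}
The profile $f$ and the initial stock $\bm D_0$ lie in $\cP$. With spillovers, the in-degree $\int W(i,j)\,dj$ is bounded away from zero.
\end{assumption}

We maintain Assumption~\ref{a:prim} throughout, and we abbreviate
\[
p=\sigma\eta,\qquad g_i=f_i^\sigma,\qquad \ell=\psi^LL,\qquad \kappa=\ell/K .
\]

\begin{definition}[Equilibrium]
At each date, producers maximize profit given the rental rate $r$ and the wage $w$, and both factor markets clear. An \emph{equilibrium path} is a locally bounded path $\bm D_t\in\cP$ generated by these allocations. We let $a_{it}\in[0,1]$ be the fraction of task $i$ made with capital, and call $\gamma_t=\int a_{it}\,di$ the \emph{automated share}.
\end{definition}

Let $\theta=\psi^Lr/w$. Cost minimization gives $a_i=1$ if $\psi_i>\theta$ and $a_i=0$ if $\psi_i<\theta$.

\begin{lemma}[Equilibrium and the data clock]\label{l:eq}
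\leavevmode
\begin{itemize}
\item[(i)] \textbf{Prices and quantities.} Each $D\in\cP$ determines a unique $\theta$ and a unique $\gamma\in(0,1)$. They satisfy
\begin{equation}\label{e:clear}
\theta^\sigma(1-\gamma)=\kappa\int a\,\psi^{\sigma-1}.
\end{equation}
With $\phi_i=\max\{\psi_i,\theta\}$ and $\Omega=\ell/(\theta^\sigma(1-\gamma))$, we have $y_i=\Omega\phi_i^\sigma$ and $r=\|\phi\|_{\sigma-1}$.
\item[(ii)] \textbf{Dynamics.} There is a unique maximal equilibrium path, defined on an interval $[0,T)$. On the clock $\tau=\int_0^t\Omega$, it solves
\begin{equation}\label{e:ode}
\frac{dD_i}{d\tau}=\max\{g_i(\cA D)_i^{\,p},\ \theta^\sigma\}.
\end{equation}
With spillovers, $T=\infty$.
\end{itemize}
\end{lemma}

\paragraph{Discussion.} Assumption~\ref{a:prim} covers the settings of FKX's results on limit automation. They too bound $f$ above and below. The lower bound on $\bm D_0$ only fixes the origin of time, since every task produces at least $\ell$ per unit of time. The bound on in-degrees plays the same role as the bound on $f$, because rescaling a row of $W$ is the same as rescaling $f_i$. It follows from their \emph{uniform strong connectedness}, which requires $\inf W^{(n)}>0$ for some $n$. We let indifferent producers use both factors so that markets clear when many tasks are tied.

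\section{Limit Automation in Data Autarky}\label{s:autarky}

\subsection{Low Substitutability}

Below the threshold, spillovers cause no extra difficulty, so we allow for them at once.

\begin{proposition}[Full automation on every network]\label{p:low}
Let $\sigma<1/\eta$, in autarky or with any graphon. Then $T=\infty$, and $v=g(\cA v)^p$ has a unique solution $v\in\cP$. Put $I=\int v^{1-1/\sigma}$ and $N_t=((1-\eta)Kt/I)^{1/(1-\eta)}$.
\begin{itemize}
\item[(i)] \textbf{Balanced data:} $\bm D_t/N_t\to v$ uniformly.
\item[(ii)] \textbf{Exact speed:} $1-\gamma_t\sim\kappa I\,N_t^{-\eta}/\inf v$.
\item[(iii)] \textbf{Limit wage:} $w_t\to\psi^L\|v^{1/\sigma}\|_{\sigma-1}/(\inf v)^{1/\sigma}$.
\end{itemize}
\end{proposition}

In autarky $v=f^{\sigma/(1-\sigma\eta)}$. For that case FKX obtain this composition, the order $t^{-\eta/(1-\eta)}$, and a finite limit wage. Proposition~\ref{p:low} supplies the constants and extends all three conclusions to every network. Part (i) proves, for $\sigma<1/\eta$, the conjecture in the footnote following their Proposition A.1.

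\subsection{The Threshold}

\begin{proposition}[Interior automation]\label{p:crit}
In autarky with $\sigma=1/\eta$, we have $T=\infty$. With $f^*=(1-\eta)^\eta\sup f$,
\[
\mu\{f>f^*\}\le\liminf_{t\to\infty}\gamma_t\le\limsup_{t\to\infty}\gamma_t\le\mu\{f\ge f^*\}.
\]
In particular, $\gamma_t\to\mu\{f>f^*\}$ whenever $f$ is strictly decreasing.
\end{proposition}

The cutoff comes from comparing growth rates on the clock $\tau$. For an automated task, $\psi_i^\sigma$ grows at rate $g_i$. By \eqref{e:clear}, $\theta^\sigma$ grows at rate $(1-\eta)\sup g$ once the automated share has settled below one. The task stays automated when the first rate is the larger.

FKX's Proposition 1 asserts full automation for all $\sigma\le1/\eta$. Their proof bounds relative productivities by an expression with exponent $\eta/(1-\sigma\eta)$, which is unavailable at the endpoint. Proposition~\ref{p:crit} shows that the assertion fails there whenever $\inf f<f^*$.

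\subsection{High Substitutability}

For the next two results we order tasks as FKX do. Continuity of $f$ at $0$ only fixes its value at one point.

\begin{assumption}[Ordered tasks]\label{a:order}
The profile $f$ is weakly decreasing and continuous at $0$. The stock $\bm D_0$ is continuous and strictly decreasing.
\end{assumption}

\begin{proposition}[Vanishing automation]\label{p:high}
In autarky, let $\sigma>1/\eta$ and let Assumption~\ref{a:order} hold.
\begin{itemize}
\item[(i)] \textbf{Automation vanishes:} If $T=\infty$, then $\gamma_t\to0$. If $f$ and $\bm D_0$ are Lipschitz, then $\gamma_t\to0$ as $t\uparrow T$, whether or not $T$ is finite.
\item[(ii)] \textbf{Imbalanced data:} For every $j>0$, $D_{0t}/D_{jt}\to\infty$ as $t\uparrow T$.
\end{itemize}
\end{proposition}

FKX's Proposition 2 bounds $\gamma_t$ away from one when $f$ is $\sigma$-regular, which requires $f$ to fall sufficiently steeply. In fact the limit is zero, even when $f$ is constant. Any initial lead in data is enough to draw all capital to a shrinking neighborhood of task $0$. This can happen so quickly that the path ends at a finite date.

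\begin{proposition}[A singularity with fixed factors]\label{p:sing}
In the setting of Proposition~\ref{p:high}, let $\tau_i=D_{i0}^{1-p}/((p-1)g_i)$. Then
\[
T<\infty\quad\Longleftrightarrow\quad\int_0^1(\tau_i-\tau_0)^{-\frac{1-\eta}{\sigma\eta-1}}\,di<\infty .
\]
Suppose further that $f$ and $\bm D_0$ are Lipschitz and that one of them has a negative derivative at $0$. Then $Y_t\to\infty$ as $t\uparrow T$, and $T<\infty$ if and only if $\sigma>2/\eta-1$.
\end{proposition}

The singularity in FKX's Proposition 7 needs capital accumulation. Here the capital employed per leading task grows without bound through reallocation alone. The mechanism relies on the continuum of tasks.

\begin{example}\label{x:linear}
Let $\eta=0.2$ and $f_i=D_{i0}=2-i$. The automated share tends to $1$ for $\sigma<5$, to $2(1-0.8^{0.2})\approx0.087$ for $\sigma=5$, and to $0$ for $\sigma>5$. Output explodes in finite time exactly when $\sigma>9$.
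\end{example}

\subsection{Wages}

For $\sigma>1$, Lemma~\ref{l:eq} gives $\theta^\sigma(1-\gamma)\le\kappa r^{\sigma-1}$, and hence
\[
(w/\psi^L)^\sigma=(r/\theta)^\sigma\ge r(1-\gamma)/\kappa .
\]
If $T=\infty$, then $r\ge\inf\psi\to\infty$. Wages therefore diverge whenever $\limsup\gamma_t<1$, with or without spillovers. This happens in Example~\ref{x:linear} at $\sigma=5$, so the wage stagnation in FKX's Proposition 3(i) also requires the strict inequality $\sigma<1/\eta$.

\section{When Is Automation Contagious?}\label{s:net}

By Proposition~\ref{p:low}, the network can affect the limit share only if $\sigma\ge1/\eta$. We describe its role with the following notion.

\begin{definition}[Silos and connectedness]
A \emph{silo} is a set $S\subseteq X$ with $\mu(S)>0$ such that $W(i,j)=0$ for almost all $(i,j)\in(X\setminus S)\times S$. The graphon is \emph{connected} if every silo has measure one.
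\end{definition}

A silo may use data from outside, but its own data helps no outside task. The whole task space is always a silo.

\subsection{An Index at the Threshold}

Let $\cT x=g\cdot\cA x$, and let $\rho>0$ be the spectral radius of $\cT$ on $L^\infty$. For $b>0$, let $v^b:X\to[1,\infty]$ be the least solution of
\begin{equation}\label{e:bellman}
v=\max\{1,\ \cT v/b\}.
\end{equation}
It is the increasing limit of the iterates $v_0=1$, $v_{n+1}=\max\{1,\cT v_n/b\}$, and it decreases in $b$. Equation \eqref{e:bellman} is the Bellman equation of an optimal stopping problem. It describes the data of each task relative to that of a task performed by labor, when the latter grows at rate $b$. Define the \emph{automation index}
\[
\beta_i=\sup\{b>0: v_i^b>1\}.
\]

\begin{proposition}[Index rule]\label{p:index}
Let $\sigma=1/\eta$, in autarky or with any graphon. Then $T=\infty$, and:
\begin{itemize}
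\item[(i)] \textbf{Limit share:}
$\mu\{\beta>(1-\eta)\rho\}\le\liminf\gamma_t\le\limsup\gamma_t\le\mu\{\beta\ge(1-\eta)\rho\}$.
\item[(ii)] \textbf{Contagion:} If $W$ is connected, then $\gamma_t\to1$.
\end{itemize}
\end{proposition}

Unless a positive measure of tasks sits exactly at the cutoff, the limit exists and does not depend on $\bm D_0$, $K$ or $L$.

\subsection{Silos Above the Threshold}

Let $\omega_j=\int W(i,j)\,di$ be the \emph{out-degree} of task $j$, and let
\[
q^*=\max\{1,\ \sigma\eta-1\}.
\]

\begin{proposition}[Automation settles on a silo]\label{p:silo}
Let $\sigma>1/\eta$ and $\int\omega^{-q^*}<\infty$.
\begin{itemize}
\item[(i)] \textbf{Convergence:} For every $\bm D_0$ there is a silo $S$ such that $\int|a_{it}-\mathbf 1_S(i)|\,di\to0$. In particular, $\gamma_t\to\mu(S)>0$.
\item[(ii)] \textbf{Lock-in:} For every silo $S'$ there is an initial stock for which $S\subseteq S'$, up to a null set.
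\end{itemize}
Consequently,
\[
\inf_{\bm D_0}\ \lim_{t\to\infty}\gamma_t=\inf\{\mu(S):S\text{ is a silo}\},
\]
and automation becomes complete from every initial stock if and only if $W$ is connected.
\end{proposition}

The moment condition holds whenever out-degrees are bounded below. It therefore holds for every symmetric graphon and every uniformly strongly connected one. Since the latter are connected, Propositions~\ref{p:low}, \ref{p:index} and \ref{p:silo} together contain FKX's Proposition 5.

Even when automation is complete, history can decide the composition of data. The next example shows that FKX's eigenfunction conjecture, which is true below the threshold, is false above it. The same symmetry breaking occurs in the urns of \citet{CJ}.

\begin{example}[History dependence]
Let $p>1$ and $f\equiv1$. Split $X$ into halves, with $W=1$ within each half and $W=\varepsilon>0$ across. Let $F(z)=((z+\varepsilon)/(1+\varepsilon z))^p$. For small $\varepsilon$ we have $F'(1)>1$. Since $F$ is bounded, it has a least fixed point $z^*>1$, and $F(z)>z$ on $(1,z^*)$.

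Start from large stocks $D^{(1)},D^{(2)}$, constant on the two halves, with ratio $z=D^{(1)}/D^{(2)}\in(1,z^*)$. While $z\in[1,z^*]$, productivities are large and comparable, so \eqref{e:clear} gives $1-\gamma<1/2$ and hence $\theta=\inf\psi$. Then \eqref{e:ode} gives $dz/d\log D^{(2)}=F(z)-z$, so $z\to z^*$. Exchanging the two initial stocks gives the limit $1/z^*$.
\end{example}

\subsection{Is Connectedness Enough on Its Own?}

FKX's introduction and conclusion suggest that any degree of connectedness yields full automation, although their formal result assumes the uniform version. Propositions~\ref{p:low} and \ref{p:index} confirm the broader claim for $\sigma\le1/\eta$. For every $\sigma>1/\eta$ it is false, and $q^*$ is exactly the moment that restores it.

\begin{proposition}[The exponent is optimal]\label{p:sharp}
Let $\sigma>1/\eta$, $0<q<q^*$, $\delta\in(0,1)$ and $f\equiv1$. There is a graphon satisfying Assumption~\ref{a:prim}, with $W>0$ everywhere and $\int\omega^{-q}<\infty$, such that $\liminf\gamma_t\le\delta$ for every initial stock of data.
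\end{proposition}

In the construction, leadership passes along a chain of ever smaller groups of tasks. Each group shares its data with the whole economy, but later groups share less, and the rest of the economy cannot keep up.

\section{Conclusion}

The threshold $\sigma=1/\eta$ separates three kinds of long-run behavior. Below it, neither history nor the network affects how much is automated. At it, the network matters through an index. Above it, history selects a silo, and in autarky the automated set shrinks to a point.

Three questions remain open. At the threshold, we give only bounds when a positive measure of tasks is tied at the cutoff. Above it, we have no formula for the silo that a given initial stock selects. Finally, for graphons that violate the moment condition, we show that connectedness is insufficient but do not offer a criterion to replace it.

\begin{thebibliography}{99}\small
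\bibitem[Acemoglu(2002)]{Ace} Acemoglu, D. (2002). Directed technical change. \emph{Review of Economic Studies} 69, 781--809.
\bibitem[Acemoglu and Restrepo(2018)]{AR} Acemoglu, D. and P. Restrepo (2018). The race between man and machine. \emph{American Economic Review} 108, 1488--1542.
\bibitem[Arthur(1989)]{Arthur} Arthur, W. B. (1989). Competing technologies, increasing returns, and lock-in by historical events. \emph{Economic Journal} 99, 116--131.
\bibitem[Bondarev and Krysiak(2021)]{BK} Bondarev, A. and F. C. Krysiak (2021). Economic development and the structure of cross-technology interactions. \emph{European Economic Review} 132, 103628.
\bibitem[Costa and Jordan(2020)]{CJ} Costa, M. and J. Jordan (2020). Phase transitions in non-linear urns with interacting types. arXiv:2006.02685.
\bibitem[Davis(1990)]{Davis} Davis, B. (1990). Reinforced random walk. \emph{Probability Theory and Related Fields} 84, 203--229.
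\bibitem[Dereich and M\"orters(2012)]{DM} Dereich, S. and P. M\"orters (2012). Emergence of condensation in Kingman's model of selection and mutation. arXiv:1207.6203.
\bibitem[Donald(2025)]{Donald} Donald, E. (2025). Spillovers and the direction of innovation: An application to the clean energy transition. Working paper, University of Pittsburgh.
\bibitem[Dunford and Schwartz(1958)]{DS} Dunford, N. and J. T. Schwartz (1958). \emph{Linear Operators, Part I}. Interscience.
\bibitem[Edhan and Hellman(2026)]{EH} Edhan, O. and Z. Hellman (2026). Automation, savings, and breakaway to a post-labour economy. arXiv:2610.06296.
\bibitem[Farboodi, Koh and Xia(2026)]{FKX} Farboodi, M., A. Koh and A. Xia (2026). Data-driven automation. arXiv:2606.10127.
\bibitem[Giga and Kohn(1985)]{GK} Giga, Y. and R. V. Kohn (1985). Asymptotically self-similar blow-up of semilinear heat equations. \emph{Communications on Pure and Applied Mathematics} 38, 297--319.
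\bibitem[Gittins(1979)]{Gittins} Gittins, J. C. (1979). Bandit processes and dynamic allocation indices. \emph{Journal of the Royal Statistical Society B} 41, 148--177.
\bibitem[Gottfried and Grosskinsky(2023)]{GG} Gottfried, T. and S. Grosskinsky (2023). Asymptotics of generalized P\'olya urns with non-linear feedback. arXiv:2303.01210.
\bibitem[Groh(2026)]{Groh} Groh, C.-C. (2026). Pricing intelligence: Task-based learning and labor displacement in the AI economy. arXiv:2608.11112.
\bibitem[Kaplan(1963)]{Kaplan} Kaplan, S. (1963). On the growth of solutions of quasi-linear parabolic equations. \emph{Communications on Pure and Applied Mathematics} 16, 305--330.
\bibitem[Schaefer(1974)]{Schaefer} Schaefer, H. H. (1974). \emph{Banach Lattices and Positive Operators}. Springer.
\bibitem[Thompson(1963)]{Thompson} Thompson, A. C. (1963). On certain contraction mappings in a partially ordered vector space. \emph{Proceedings of the American Mathematical Society} 14, 438--443.
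\bibitem[Zeira(1998)]{Zeira} Zeira, J. (1998). Workers, machines, and economic growth. \emph{Quarterly Journal of Economics} 113, 1091--1117.
\end{thebibliography}

\newpage
\appendix
\begin{center}\Large\textbf{APPENDIX}\end{center}

\paragraph{Organization.} Proofs are grouped by the section in which each result appears. A prime denotes $d/d\tau$. The constants $c,C>0$, and those implicit in $\lesssim$, $\gtrsim$ and $\asymp$, do not depend on time. We write $\underline g=\inf g$ and $\bar g=\sup g$.

\section{Proofs}

\subsection{Section \ref{s:model}: Equilibrium and Preliminaries}

\begin{proof}[\textbf{Proof of Lemma~\ref{l:eq}}]
Task $i$ costs $r/\phi_i$. CES demand gives $y_i=\Omega\phi_i^\sigma$ for some $\Omega>0$, and the unit price of the final good gives $r=\|\phi\|_{\sigma-1}$. The factor markets clear if and only if
\[
K=\Omega\int a\psi^{\sigma-1},\qquad \ell=\Omega\theta^\sigma(1-\gamma).
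\]
Eliminating $\Omega$ gives \eqref{e:clear} and shows that $0<\gamma<1$.

The quantity $\theta^\sigma\int(1-a)-\kappa\int a\psi^{\sigma-1}$ is nondecreasing in $\theta$. It is negative for $\theta<\inf\psi$ and positive for $\theta>\sup\psi$. Its jumps are filled by varying $a$ on $\{\psi=\theta\}$. Hence \eqref{e:clear} has a solution.

Let $(\theta,a)$ and $(\tilde\theta,\tilde a)$ be solutions for $\psi$ and $\tilde\psi$, where $|\log(\tilde\psi/\psi)|\le\varepsilon$. If $\tilde\theta>e^\varepsilon\theta$, then $\tilde a_i>0$ implies $\psi_i>\theta$, so $\tilde a\le a$. Equation \eqref{e:clear} then gives $\tilde\theta^\sigma\le e^{|\sigma-1|\varepsilon}\theta^\sigma$. In all cases, therefore,
\[
|\log(\tilde\theta/\theta)|\le\max\{1,|\sigma-1|/\sigma\}\,\varepsilon .
\]
So $\theta$ is unique and locally Lipschitz in $D\in\cP\subset L^\infty$. The same holds for $\Omega=(K+\ell/\theta)/\int\phi^{\sigma-1}$, for $\gamma$, and for $y$.

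The Picard--Lindel\"of theorem gives a unique maximal path. Since $D$ increases, the path continues for as long as $\sup D$ stays bounded. Changing the clock gives \eqref{e:ode}.

With spillovers, let $M=\int D$. Then $\cA D\le M$, so $dM/dt\le\ell+K\sup\psi\le\ell+CM^\eta$. Hence
\begin{equation}\label{e:Mt}
M\lesssim(1+t)^{1/(1-\eta)}.
\end{equation}
On bounded time intervals $\psi$ is thus bounded above and below, so $y$ is bounded. It follows that $T=\infty$.
\end{proof}

\paragraph{Basic estimates.} Since $0<\gamma<1$,
\begin{equation}\label{e:basic}
\inf\psi\le\theta\le\sup\psi,\qquad y_i\ge\ell,\qquad dt/d\tau=\theta^\sigma(1-\gamma)/\ell .
\end{equation}
We write \eqref{e:ode} as $D'=g(\cA D)^p+E$, where $E=(\theta^\sigma-\psi^\sigma)_+$. Let $V=\int\psi^{\sigma-1}$. If $\sigma\ge1$, then $\int(1-a)\psi^{\sigma-1}\le\theta^{\sigma-1}(1-\gamma)$, and \eqref{e:clear} gives
\begin{equation}\label{e:V}
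\int E\le\theta^\sigma(1-\gamma)\le\kappa V\le(1+\kappa/\theta)\,\theta^\sigma(1-\gamma).
\end{equation}
In particular $\theta^\sigma\gtrsim V$, because $\theta$ is bounded away from zero.

Let $[0,\tau^*)$ be the maximal interval for \eqref{e:ode}. We have $c(\inf D)^p\le D'\le\bar g(\sup D)^p$. So $\tau^*=\infty$ if $p\le1$. If $p>1$, then $\tau^*<\infty$ and $\sup D\to\infty$ as $\tau\uparrow\tau^*$. In that case we put
\[
\alpha=\frac1{p-1},\qquad s=\tau^*-\tau,\qquad\zeta=-\log s,\qquad u=s^\alpha D .
\]
Since $\alpha+1=\alpha p$,
\begin{equation}\label{e:u}
du/d\zeta=-\alpha u+g(\cA u)^p+s^{\alpha p}E .
\end{equation}
With spillovers and $p>1$, the bound $D'\le\bar gM^p$ forces $M\to\infty$. It also gives $M'\le\bar gM^p$. Integrating up to $\tau^*$ yields
\begin{equation}\label{e:Mlow}
M\gtrsim s^{-\alpha}.
\end{equation}

\begin{lemma}[Falling behind is permanent]\label{l:trap}
Let $p>1$ and $C>0$. There are $m_0>0$ and $\zeta_0$, depending only on $p,\eta,C$, with the following property. Suppose that $m\ge0$ satisfies
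\[
dm/d\zeta\le-\alpha m+Cm^p+Ce^{-\alpha\eta\zeta},
\]
and that $m\le m_0$ at some $\zeta\ge\zeta_0$. Then $m\lesssim e^{-\alpha\eta\zeta}=s^{\alpha\eta}$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{l:trap}}]
Choose $m_0$ with $Cm_0^{p-1}\le\alpha(1-\eta)/2$. While $m\le m_0$,
\[
dm/d\zeta\le-\tfrac12\alpha(1+\eta)m+Ce^{-\alpha\eta\zeta}.
\]
Choose $\zeta_0$ so that the right side is negative at $m=m_0$ for all $\zeta\ge\zeta_0$. Then $m$ cannot cross $m_0$. Integrating the inequality gives the claim, because $(1+\eta)/2>\eta$.
\end{proof}

\subsection{Section \ref{s:autarky}: Data Autarky}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:low}}]
The map $G(x)=g(\cA x)^p$ sends $\cP$ to itself. It is monotone and homogeneous of degree $p<1$. It is therefore a contraction in the complete metric $\sup|\log(x/\tilde x)|$, and has a unique fixed point $v$.

Let $n=(1+(1-p)\tau)^{1/(1-p)}$, so that $n'=n^p$. Put $x=D/n$ and $\vartheta=\theta^\sigma/n^p$, and use $z=\log n$ as time. Then $\psi^\sigma=n^pG(x)$, and \eqref{e:ode} becomes
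\begin{equation}\label{e:duhamel}
x(z)=e^{-z}x(0)+\int_0^ze^{-(z-z_1)}\max\{G(x(z_1)),\vartheta(z_1)\}\,dz_1 .
\end{equation}
Let $\underline x=\inf(x/v)$ and $\bar x=\sup(x/v)$. By \eqref{e:basic},
\[
\underline x^{\,p}v\le\max\{G(x),\vartheta\}\le C\bar x^{\,p}v .
\]
By \eqref{e:duhamel}, the running maximum $b$ of $\bar x$ satisfies $b\le\max\{\bar x(0),Cb^p\}$, so it is bounded. In the same way, $\underline x\ge\min\{\underline x(0),1\}$. Taking lower limits in \eqref{e:duhamel} gives $\liminf\underline x\ge(\liminf\underline x)^p$, so $\liminf\underline x\ge1$.

Thus $\psi\asymp\theta\asymp n^\eta$ uniformly across tasks, and \eqref{e:clear} gives $1-\gamma\lesssim n^{-\eta}\to0$. On the set $\{a>0\}$, whose measure tends to one, $\vartheta\le G(x)\le\bar x^{\,p}v$. Hence $\vartheta\le\bar x^{\,p}(\inf v+o(1))$, and
\[
\max\{G(x),\vartheta\}\le(1+o(1))\,\bar x^{\,p}v .
\]
Taking upper limits in \eqref{e:duhamel} gives $\limsup\bar x\le(\limsup\bar x)^p$, so $\limsup\bar x\le1$. Therefore $x\to v$ uniformly. Since $\vartheta\ge\inf G(x)$, also $\vartheta\to\inf v$.

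Finally, $dt/d\tau=K^{-1}\int a\psi^{\sigma-1}\sim In^{p-\eta}/K$, so $dt/dn\sim In^{-\eta}/K$. Hence $T=\infty$ and $n\sim N_t$, which proves (i). Part (ii) follows from \eqref{e:clear}. Part (iii) follows from $w=\psi^L\|\phi\|_{\sigma-1}/\theta$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:crit}}]
In autarky, $v_i^b=\infty$ if $g_i>b$, and $v_i^b=1$ otherwise. So $\beta=g=f^{1/\eta}$ and $\rho=\sup g$. Apply Proposition~\ref{p:index}, which is proved below.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:high}}]
Given the continuous path of $\theta$, each $D_i$ solves the scalar equation $D_i'=\max\{g_iD_i^p,\theta^\sigma\}$. By comparison and continuous dependence, $D$ and $\psi$ remain strictly decreasing in $i$ and continuous at $i=0$. So $\psi_i>\theta$ for $i<\gamma$, and $\psi_i<\theta$ for $i>\gamma$. Moreover,
\begin{equation}\label{e:free}
D_i\ge\big((p-1)g_i(\tau_i-\tau)\big)^{-\alpha},
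\end{equation}
with equality for as long as task $i$ has always had $\psi_i\ge\theta$. Equality always holds for task $0$. Hence $\tau^*=\tau_0$, $\sup D\asymp s^{-\alpha}$, and $V\lesssim s^{-\alpha(p-\eta)}$.

\step{Step 1: Every other task falls behind.} Fix $j\in(0,1)$. Constants in this step may depend on $j$. When $\psi_j<\theta$, we have $1-\gamma\ge1-j$. By \eqref{e:basic} and \eqref{e:V}, at such times
\begin{equation}\label{e:labor}
\theta^\sigma\lesssim s^{-\alpha(p-\eta)}\qquad\text{and}\qquad\theta^\sigma\lesssim dt/d\tau .
\end{equation}

Suppose first that $\psi_j\ge\theta$ from some time on. From then on, $D_j^{1-p}/g_j$ exceeds the same expression for task $0$ by a positive constant, so $D_j$ is bounded.

Otherwise $\psi_j<\theta$ at times arbitrarily close to $\tau^*$, and \eqref{e:labor} gives $u_j^p\lesssim s^{\alpha\eta}$ at those times. It also gives $s^{\alpha p}E_j\lesssim s^{\alpha\eta}$ at all times. By \eqref{e:u}, Lemma~\ref{l:trap} applies to $u_j$.

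In both cases $D_j\lesssim s^{-\alpha(1-\eta)}$. With monotonicity in $j$, this proves (ii). It also shows that $g_jD_j^{p-1}\lesssim s^{-(1-\eta)}$ is integrable in $\tau$. By \eqref{e:labor}, $D_j'\le g_jD_j^{p-1}D_j+C\,dt/d\tau$. Gronwall's inequality gives $D_j\lesssim1+t$.

\step{Step 2: The cutoff grows faster.} We have
\[
\frac{d}{dt}\int\frac{D^{1-\eta}}{(1-\eta)f}=\int\frac y\psi=K+\int\frac{(1-a)y}{\psi},
\]
which lies between $K$ and $K+\ell/\inf\psi$. Combining this with Jensen's inequality,
\begin{equation}\label{e:mass}
\int D^{1-\eta}\asymp1+t,\qquad\theta^\sigma\gtrsim V\gtrsim(1+t)^{(p-\eta)/(1-\eta)}.
\end{equation}
The last exponent exceeds $p$ because $p>1$. If $T=\infty$, then $\theta^\sigma/(1+t)^p\to\infty$. By Step 1, each $j\in(0,1)$ eventually has $\psi_j<\theta$. Hence $\gamma\to0$.

If $f$ and $\bm D_0$ are Lipschitz, then $\tau_i-\tau_0\le Ci$. By \eqref{e:free},
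\begin{equation}\label{e:Vinf}
V\gtrsim\int_0^1(Ci+s)^{-\alpha(p-\eta)}\,di\to\infty,
\end{equation}
since $\alpha(p-\eta)>1$. So $\theta^\sigma/(1+t)^p\to\infty$ also when $T<\infty$, and again $\gamma\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:sing}}]
Let $\delta_i=\tau_i-\tau_0$ and $J=\int\delta_i^{-\alpha(1-\eta)}di$. If $J=\infty$, then $\int D^{1-\eta}\to\infty$ by \eqref{e:free}, and $T=\infty$ by \eqref{e:mass}.

Now let $J<\infty$, and suppose that $T=\infty$. The function $\gamma$ is continuous, takes values in $(0,1)$, and tends to zero. So it is bounded away from one, and \eqref{e:labor} holds at all times. Let $H=\int_0^\tau\theta^\sigma$. Then $H\lesssim t$, and $\theta^\sigma/H^p\to\infty$ by \eqref{e:mass}.

For small $i>0$, let $s_i$ be the value of $s$ when $\psi_i\le\theta$ first holds. Since $\gamma$ is continuous and positive, $s_i\to0$ as $i\to0$. Until that moment \eqref{e:free} is an equality, so $D_i\lesssim\delta_i^{-\alpha}$. At that moment,
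\[
(\delta_i+s_i)^{-\alpha p}\lesssim\theta^\sigma\lesssim s_i^{-\alpha(p-\eta)},
\]
with constants independent of $i$. Thus $s_i\lesssim(\delta_i+s_i)^{p/(p-\eta)}$, which gives $s_i=o(\delta_i)$ as $i\to0$.

After that moment, consider $F_i=D_i-H>0$, which satisfies $F_i'=(g_iD_i^p-\theta^\sigma)_+$. Take $i$ so small that $\theta^\sigma\ge\bar g(2H)^p$ for all $s\le s_i$. Then $F_i'>0$ implies $D_i\ge2H$, hence $D_i\le2F_i$. So $F_i'\le2^p\bar gF_i^p$. Integrating over an interval of length at most $s_i$ gives
\[
F_i^{1-p}\ge c\delta_i-Cs_i\ge c\delta_i/2
\]
for all $i$ up to some $i_0>0$. Hence $D_i\lesssim t+\delta_i^{-\alpha}$, uniformly in $i\le i_0$. For $i>i_0$ we have $D_i\le D_{i_0}$. By \eqref{e:mass}, $1+t\lesssim1+t^{1-\eta}+J$ for all $t$, a contradiction.

Under the further hypotheses, $\delta_i\asymp i$. So $J<\infty$ if and only if $\alpha(1-\eta)<1$, that is, $\sigma>2/\eta-1$. Finally, $Y\ge rK\ge KV^{1/(\sigma-1)}\to\infty$ by \eqref{e:Vinf}.
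\end{proof}

\subsection{Section \ref{s:net}: Spillovers}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:index}}]
Here $D'=\max\{\cT D,\theta^\sigma\}$ and $\tau^*=\infty$. By \eqref{e:basic} and \eqref{e:V}, $dt/d\tau\gtrsim V\gtrsim1$, so $T=\infty$. Since $\inf\cT1>0$, $\inf D$ grows at least exponentially in $\tau$, and $\theta\to\infty$. Put $\lambda=(1-\eta)\rho$.

\step{Step 1: Aggregate growth.} We find a positive $C^1$ function $Z$ with
\begin{equation}\label{e:Z}
Z'/Z\to\lambda,\qquad\theta^\sigma(1-\gamma)\sim Z .
\end{equation}
By \eqref{e:V}, the second property follows from $Z\sim\kappa V$.

\emph{Autarky.} For $B\subseteq X$, let $V_B=\int_Bf^{\sigma-1}D^{1-\eta}$. By \eqref{e:V}, for some $\delta>0$,
\[
0\le V_B'-(1-\eta)\int_Bgf^{\sigma-1}D^{1-\eta}\lesssim(\inf D)^{-\eta}\int E\lesssim e^{-\delta\tau}V .
\]
Taking $B=X$ gives $\limsup V'/V\le\lambda$ and $V\lesssim e^{\lambda\tau}$. Taking $B=\{g\le\rho-\varepsilon\}$ then gives $V_B\lesssim e^{(\lambda-\delta_1)\tau}$ for some $\delta_1>0$. On the other hand, $D_i\ge D_{i0}e^{g_i\tau}$ gives $V\gtrsim e^{(\lambda-\delta_1/2)\tau}$. So $V_B=o(V)$, and $\liminf V'/V\ge(1-\eta)(\rho-\varepsilon)$. As $\varepsilon>0$ is arbitrary, $Z=\kappa V$ works.

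\emph{Spillovers.} We use two standard facts. The spectral radius of a positive operator on a Banach lattice belongs to its spectrum \citep[Section V.4]{Schaefer}. If a power of an operator is compact, its nonzero spectral points are isolated eigenvalues of finite algebraic multiplicity \citep[Section VII.4]{DS}. Both apply to $\cT$. Indeed $\cT^2$ is compact on $L^\infty$, because $\cT$ is Hilbert--Schmidt on $L^2$ and bounded from $L^2$ to $L^\infty$.

The function $x=\psi^\sigma=\cT D$ satisfies $x'=\cT x+\cT E$, with
\[
\|\cT E\|_\infty\lesssim\int E\lesssim V=\int x^{1-\eta}\le\|x\|_\infty^{1-\eta}.
\]
The forcing term is $o(\|x\|_\infty)$, so Gronwall's inequality gives $\|x\|_\infty\lesssim e^{(\rho+\varepsilon)\tau}$ for each $\varepsilon>0$. The forcing term is therefore $O(e^{(\rho-\delta)\tau})$ for some $\delta>0$.

Let $\Pi$ be the spectral projection at $\rho$. The rest of the spectrum has real parts bounded away from $\rho$. Variation of constants gives
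\[
x(\tau)=e^{\tau\cT}\tilde x+o(e^{\rho\tau}),\qquad\tilde x=\Pi x(0)+\int_0^\infty e^{-z\cT}\Pi\cT E(z)\,dz .
\]
Since $x(\tau)\ge c\,e^{\tau\cT}1$, we have $\|x(\tau)\|_\infty\ge c\|e^{\tau\cT}\|\ge ce^{\rho\tau}$. So $\tilde x\ne0$. As $\cT-\rho$ is nilpotent on the range of $\Pi$, there are an integer $k\ge0$ and a function $h\ne0$ with
\begin{equation}\label{e:h}
x(\tau)=\tau^ke^{\rho\tau}(h+o(1))\ \text{ in }L^\infty,\qquad\cT h=\rho h,\qquad h\ge0 .
\end{equation}
Take $Z=\kappa\,\tau^{k(1-\eta)}e^{\lambda\tau}\int h^{1-\eta}$ for $\tau\ge1$.

In both cases let $\chi=\theta^\sigma/Z$. It is continuous, and $(1-\gamma)\chi\to1$.

\step{Step 2: The upper bound on automation.} Fix $0<b<b_1<\lambda$ and $\varepsilon>0$ with $(1+\varepsilon)b<b_1$. Choose $\bar\tau$ and times $\tau^n\to\infty$ such that
\[
Z'\ge b_1Z\ \text{ on }[\bar\tau,\infty),\qquad\chi(\tau^n)\to\limsup\chi,\qquad\chi\le(1+\varepsilon)\chi(\tau^n)\ \text{ on }[\bar\tau,\tau^n].
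\]
If $\limsup\chi$ is finite, it suffices to take $\bar\tau$ large. If it is infinite, take times at which $\chi$ sets a record. On $[\bar\tau,\tau^n]$, the function
\[
\Gamma(\tau)=(1+\varepsilon)\chi(\tau^n)Z(\tau)/b_1+e^{b(\tau-\bar\tau)}\sup D(\bar\tau)
\]
satisfies $\Gamma'\ge\max\{b\Gamma,\theta^\sigma\}$.

We claim that $D\le v^b\Gamma$ on this interval. Let $\Delta=(D-v^b\Gamma)_+$, which is bounded and vanishes at $\bar\tau$. Since $\cT v^b\le bv^b$ and $v^b\ge1$, wherever $v^b$ is finite we have
\[
D'\le\max\{\Gamma\,\cT v^b,\theta^\sigma\}+\cT\Delta\le v^b\Gamma'+\cT\Delta .
\]
So $\Delta(\tau)\le\int_{\bar\tau}^\tau\cT\Delta$, and $\Delta=0$ by Gronwall's inequality.

At time $\tau^n$, for $n$ large, the tasks with $v^b=1$ therefore satisfy
\[
\psi^\sigma=\cT D\le b\Gamma=\big((1+\varepsilon)b/b_1+o(1)\big)\theta^\sigma<\theta^\sigma .
\]
Hence $\liminf(1-\gamma)=\lim_n(1-\gamma(\tau^n))\ge\mu\{v^b=1\}$. Letting $b\uparrow\lambda$ gives $\liminf(1-\gamma)\ge\mu\{\beta<\lambda\}$.

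\step{Step 3: The lower bound on automation.} Let $\chi_*=\liminf\chi\ge1$. If $\chi_*=\infty$, then $\gamma\to1$ and we are done. Otherwise, let $v_n$ be the iterates that define $v^\lambda$. We show by induction that, for almost every task,
\[
\liminf_{\tau\to\infty}\frac{\lambda D}{\chi_*Z}\ge v_n .
\]
By \eqref{e:Z}, $\int^\tau Z\sim Z/\lambda$. The case $n=0$ thus follows from $D'\ge\chi Z$. Given the claim for $n$, Fatou's lemma gives $\liminf\cT D/(\chi_*Z)\ge\cT v_n/\lambda$. So $\liminf D'/(\chi_*Z)\ge v_{n+1}$, and integrating completes the induction.

Letting $n\to\infty$, we obtain $\liminf\cT D/(\chi_*Z)\ge\cT v^\lambda/\lambda$. On $\{\beta>\lambda\}$ we have $v^\lambda>1$, so the right side exceeds one. Along a sequence of times with $\chi\to\chi_*$, almost every such task is eventually automated. Along that sequence $\gamma\to\liminf\gamma$. Fatou's lemma gives $\liminf\gamma\ge\mu\{\beta>\lambda\}$, which completes (i).

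\step{Step 4: Connected graphons.} Scale $h$ in \eqref{e:h} so that $h\le1$. For $b<\rho$ and every $n$, $v^b\ge(\cT/b)^n1\ge(\rho/b)^nh$. So $S=\{v^b=\infty\}$ has positive measure. Outside $S$ we have $\cT v^b<\infty$, so $S$ is a silo. By connectedness, $\mu(S)=1$. Thus $\beta\ge\rho>\lambda$ almost everywhere, and (ii) follows from (i).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:silo}}]
We first use the moment condition to bound the rescaled stock $u=s^\alpha D$. We then show that each task either keeps pace with the leaders or falls far enough behind to be left to labor.

\step{Step 1: A weighted mass.} Let $\pi=\omega^{\max\{1,\alpha\}}$ and $P=\int\pi D$. The moment condition says exactly that $\int\pi^{-(p-1)}<\infty$. We claim that $\|\cA D\|_{p-1}\ge P$. If $p\ge2$, then $\|\cA D\|_{p-1}\ge\int\cA D=\int\omega D=P$. If $p<2$, the reverse Minkowski inequality and $W^{p-1}\ge W$ give
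\[
\|\cA D\|_{p-1}\ge\int\|W(\cdot,j)\|_{p-1}D_j\,dj\ge\int\omega^\alpha D=P .
\]
By H\"older's inequality,
\[
\int(\cA D)^{p-1}\le\Big(\int\pi(\cA D)^p\Big)^{\frac{p-1}p}\Big(\int\pi^{-(p-1)}\Big)^{\frac1p}.
\]
Therefore $P'\ge\underline g\int\pi(\cA D)^p\ge cP^p$. Since $P$ is finite before $\tau^*$,
\begin{equation}\label{e:P}
s^\alpha P\le C_0,
\end{equation}
where $C_0$ does not depend on $\bm D_0$.

\step{Step 2: A uniform bound.} Let $Q=s^\alpha\big(\sup\bm D_0+\bar g\int_0^\tau M^p\big)$. Then $u\le Q$, and
\[
dQ/d\zeta=-\alpha Q+\bar g\Big(\int u\Big)^p .
\]
For any $z>0$, \eqref{e:P} gives $\int u\le C_0/z+Q\,\mu\{\pi\le z\}$. The moment condition gives $\mu\{\pi\le z\}=o(z^{p-1})$ as $z\to0$. Taking $z=\Lambda Q^{-1/p}$ for a fixed $\Lambda>0$, we get
\[
\int u\le\big(C_0/\Lambda+o(1)\big)Q^{1/p}\qquad\text{as }Q\to\infty .
\]
Choosing $\Lambda$ large shows that $dQ/d\zeta<0$ whenever $Q\ge Q_1$, for some $Q_1$ independent of $\bm D_0$. Applying \eqref{e:P} at $\tau=0$ to bound the initial value of $Q$,
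\begin{equation}\label{e:ubar}
u\le\bar u:=\max\Big\{Q_1,\ \frac{C_0\sup\bm D_0}{\int\pi\bm D_0}\Big\}.
\end{equation}
By \eqref{e:Mlow}, $\int u\gtrsim1$. Since $u\le\bar u$ and $\omega>0$ almost everywhere, also $\int\cA u=\int\omega u\gtrsim1$. As $\cA u\le\bar u$, we conclude that
\begin{equation}\label{e:Vrate}
V\asymp s^{-\alpha(p-\eta)}.
\end{equation}

\step{Step 3: A dichotomy for each task.} Call $U\subseteq X$ \emph{closed} if $W=0$ almost everywhere on $U\times(X\setminus U)$. Let $m_U=\int_Uu$. On a closed set, $\cA u\le m_U$. Integrating \eqref{e:u} over $U$ and using \eqref{e:V},
\begin{equation}\label{e:mU}
dm_U/d\zeta\le-\alpha m_U+\bar g\,m_U^p+Cs^{\alpha\eta},
\end{equation}
where $C$ depends on $\bm D_0$ only through an upper bound on $\bar u$.

Fix a task $i$, and let $U=\{j:\sum_{k\ge1}W^{(k)}(i,j)>0\}$. This set is closed, because $\int W^{(k)}(i,j)W(j,j_1)\,dj=0$ for all $k$ and all $j_1\notin U$. Also $(\cA u)_i\le m_U$. If $\liminf m_U=0$, then Lemma~\ref{l:trap} gives
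\begin{equation}\label{e:loser}
(\cA u)_i\lesssim s^{\alpha\eta}.
\end{equation}

Suppose instead that $m_U\ge c_1>0$ at all late times. Choose $n$ and $\varepsilon>0$ such that $\sum_{k\le n}W^{(k)}(i,\cdot)\ge\varepsilon$ on all of $U$ except a set of measure at most $c_1/(2\bar u)$. With $x_k=(\cA^ku)_i$, we then have $\sum_{k=1}^nx_k\ge\varepsilon c_1/2$ at all late times. The measure $W^{(k)}(i,j)\,dj$ has mass at most one, so \eqref{e:u} and Jensen's inequality give
\[
dx_k/d\zeta\ge-\alpha x_k+\underline g\,x_{k+1}^p .
\]
Hence $x_k(\zeta+1)\ge\max\{e^{-\alpha}x_k(\zeta),\ c\,x_{k+1}(\zeta)^p\}$. A lower bound on any one of $x_1(\zeta),\dots,x_n(\zeta)$ thus gives a lower bound on $x_1(\zeta+n)$. It follows that $\liminf(\cA u)_i>0$.

Let $S=\{i:\liminf(\cA u)_i>0\}$. We have shown that \eqref{e:loser} holds for each $i\notin S$.

\step{Step 4: The limit set.} Since $\int\cA u\gtrsim1$ and $\cA u\le\bar u$, bounded convergence gives $\mu(S)>0$. By \eqref{e:u}, $\liminf u_j>0$ for $j\in S$. By Fatou's lemma, every task $i$ with $\int_SW(i,j)\,dj>0$ lies in $S$. So $S$ is a silo.

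For $i\notin S$, \eqref{e:loser} gives $\psi_i^\sigma\lesssim s^{-\alpha p(1-\eta)}$. By \eqref{e:Vrate}, $\theta^\sigma\gtrsim s^{-\alpha(p-\eta)}$. Since $p(1-\eta)<p-\eta$, eventually $a_i=0$. On $S$, we use \eqref{e:V} and \eqref{e:Vrate} to get
\[
\int_S(1-a)\,g(\cA u)^p\le s^{\alpha p}\theta^\sigma(1-\gamma)\lesssim s^{\alpha\eta}\to0 .
\]
Outside a subset of $S$ of arbitrarily small measure, $\cA u$ is bounded below uniformly in tasks and late times. Hence $\int_S(1-a)\to0$. This proves (i).

\step{Step 5: Lock-in.} Let $S'$ be a silo, so that $U=X\setminus S'$ is closed. Take $\bm D_0=R$ on $S'$ and $\bm D_0=1$ on $U$, with $R\ge1$. By \eqref{e:ubar}, $\bar u$ is bounded uniformly in $R$, and so is the constant in \eqref{e:mU}. By \eqref{e:P}, $\tau^*\to0$ as $R\to\infty$. Initially $\zeta=-\log\tau^*$ and $m_U\le(\tau^*)^\alpha$. For large $R$, Lemma~\ref{l:trap} therefore applies from the start. So $\cA u\to0$ almost everywhere on $U$, which proves (ii).
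\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:sharp}}]
Since $q<\max\{1,1/\alpha\}$, we can fix $\nu>\alpha$ with $q\min\{1,\nu\}<1$. Constants $R\ge2$ and $\varepsilon\in(0,1)$ will be chosen at the end.

\step{Step 1: The network.} Partition $X$ into intervals $B_0,B_1,\dots$ of lengths $\mu_k$, with $\mu_k=\delta R^{-k}$ for $k\ge1$. Then $\mu_0\ge1-\delta$. Let $\varepsilon_k=\varepsilon R^{-\nu k}$. For $j\in B_k$, set
\[
W(i,j)=\begin{cases}1&\text{if }i\in B_{k+1},\\ \varepsilon_k&\text{otherwise.}\end{cases}
\]
In-degrees are at least $\varepsilon\mu_0$. On $B_k$, the out-degree is at least $\max\{\mu_{k+1},\varepsilon_k\}$. Hence
\[
\int\omega^{-q}\le C\sum_kR^{-k(1-q\min\{1,\nu\})}<\infty .
\]
Let $x_k=\int_{B_k}D$ and $A=\sum_k\varepsilon_kx_k$. Effective data equals $A$ on $B_0$. On $B_{k+1}$ it lies between $\max\{A,x_k\}$ and $A+x_k$.

\step{Step 2: A bound on each block.} We have $x_{k+1}'\ge\mu_{k+1}x_k^p$. Fix $k\ge0$ and $\tau<\tau^*$, with $s=\tau^*-\tau$. Define
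\[
z_n=s^\alpha x_{k+n}\Big(\tau+s\sum_{l=1}^n2^{-l-1}\Big),\qquad n\ge0 .
\]
Since stocks increase over time, $z_n\ge\delta R^{-k-n}2^{-n-1}z_{n-1}^p$. Thus
\[
p^{-n}\log z_n\ge\log z_0-\sum_{l=1}^np^{-l}\log\big(\delta^{-1}2^{l+1}R^{k+l}\big).
\]
The sequence $z_n$ is bounded above by $s^\alpha M(\tau+s/2)$. Let $n\to\infty$, and use $\sum_{l\ge1}p^{-l}=\alpha$ and $\sum_{l\ge1}lp^{-l}=p\alpha^2$. This gives $s^\alpha x_k\le C_1R^{\alpha k+p\alpha^2}$, where $C_1$ depends only on $p$ and $\delta$. Since $p\alpha-1=\alpha$ and $\nu>\alpha$,
\begin{equation}\label{e:block}
\mu_{k+1}x_k^{p-1}\le C_2R^\alpha/s,\qquad A^{p-1}\le C_3\,\varepsilon^{p-1}/s .
\end{equation}
Here $C_2$ depends only on $p$ and $\delta$, and $C_3$ only on $p,\delta,\nu$ and $R$.

\step{Step 3: The large block cannot stay automated.} Suppose that $\gamma>\delta$ at all late times. Then part of $B_0$ uses capital. Productivity is lowest on $B_0$, so $\theta=\inf\psi$ and $E=0$ at those times. By \eqref{e:block},
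\[
A'\le\varepsilon_0\mu_0A^p+\sum_{k\ge0}\varepsilon_{k+1}\mu_{k+1}2^p(A^p+x_k^p)\le\frac{\xi A}s,
\qquad\xi=2^p\big(C_3\varepsilon^{p-1}+C_2R^{\alpha-\nu}\big).
\]
Choose $R$ large and then $\varepsilon$ small, so that $\xi<\alpha(1-\eta)$. This choice does not depend on $\bm D_0$. Integrating gives $A\lesssim s^{-\xi}$. On the other hand, \eqref{e:basic}, \eqref{e:Mt} and \eqref{e:Mlow} give
\[
A\ge\varepsilon x_0\gtrsim1+t\gtrsim M^{1-\eta}\gtrsim s^{-\alpha(1-\eta)}.
\]
These bounds are incompatible as $s\to0$. Hence $\gamma_t\le\delta$ at arbitrarily late dates.
\end{proof}

\end{document}
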